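# When the finite temperature Casimir effect can be dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Casimir energy of fields on $R^3\times T^n$ can produce the observed expansion of the Universe. The graviton alone leads to acceleration for every $n$ and every temperature, and ends in a big rip with a universal exponent. Adding massless fields and periodic massive fermions cannot give the $\Lambda$CDM history: if Newton's constant $G$ is steady today, an era with deceleration parameter $q\le1/2$ cannot reach back to redshift $7$. For $n=1$ we prove that a bulk with 21 degrees of freedom, including massive scalars, does reproduce the $\Lambda$CDM history, to any accuracy $\delta$ and from any redshift $z_*$ to the infinite future. It suffices that the circumference $d_0$ obey $d_0^{-4}\ge C\rho_{\rm tot}(z_*)/\delta$. This scaling is optimal for $z_*$ in the matter era, since every bulk with $N$ degrees of freedom needs $Nd_0^{-4}\ge\rho_m(z_*)/(170\,\delta)$.

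**Keywords:** dark energy, Casimir effect, finite temperature, extra dimensions.

## 1. Introduction

The origin of the cosmic acceleration [1] is unknown. The Casimir energy of compact extra dimensions is a natural candidate, because it is calculable and has $p=-\rho$ along the large dimensions. It can also stabilize the compact space [2]. Greene and Levin found de Sitter minima by combining bulk fields of different masses [3], and Burikham et al. included the shape of a two-torus [4].

Matsumoto [5] added finite temperature and proposed two scenarios. In the first, the graviton and a fermion keep the extra dimensions nearly static. In the second, the extra dimensions contract, and numerical examples with only the graviton resemble the $\Lambda$CDM model.

The main obstacle to such models is ordinary matter, which pushes the extra dimensions outward [3,6]. In an example of Ref. [3] the minimum is gone at $z=5.5$. Its authors remarked that a deep, finely tuned minimum would survive, but gave no criterion. Later remedies add an aether field or a Gauss–Bonnet term [7]. The recent Casimir quintessence model of Katayama et al. [8] fits DESI distances, but it neglects the coupling of the radion to baryons and treats its coupling to dark matter as a free parameter.

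The known general theorems do not decide the question. The bounds of Steinhardt and Wesley on a varying $G$ [9,10] assume the null energy condition, which the Casimir energy can violate. The no-go theorems of Bento and Montero [11] concern static vacua with massless fields.

In this paper we keep the matter coupling dictated by the higher-dimensional theory and prove three results.

- **Theorem 1** turns the numerical acceleration found in Ref. [5] into a statement for all $n$, sizes and temperatures.
- **Theorem 2** limits how long the field content of Ref. [5] can imitate the $\Lambda$CDM model, for any motion of the torus. It does not use the null energy condition.
- **Theorem 3**, the main result, shows that the Casimir effect on a circle can reproduce the $\Lambda$CDM history from any redshift with nearly constant $G$. It also gives a matching necessary condition valid for every bulk spectrum.

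Section 2 collects the properties of the stress tensor, Sect. 3 treats the expansion history, and Sect. 4 concludes. The existence part of Theorem 3 is proved in the Appendices. We use $\hbar=c=k_B=8\pi G_0=1$, where $G_0$ is the value of $G$ at a reference volume $\mathcal V_0$ of the torus.

## 2. The finite temperature Casimir effect on $R^3\times T^n$

Let $D=n+4$, and let the torus be $R^n/\Gamma$, with volume $\mathcal V$. Set $\eta=1$ for bosons and $\eta=-1$ for fermions. A free degree of freedom of mass $m$ at temperature $T=1/\beta$ has the free energy density [5,12]

$$f=-\eta\Big(\frac m{2\pi}\Big)^{D/2}\sum_{(s,\mathbf x)\ne0}\eta^s\cos\vartheta(\mathbf x)\,\frac{K_{D/2}(mr)}{r^{D/2}},\qquad r^2=s^2\beta^2+|\mathbf x|^2 .\tag{1}$$

Here $s\in\mathbb Z$ and $\mathbf x\in\Gamma$. The phase $\vartheta$ of the boundary condition vanishes for periodic fields. As in Refs. [3,5], the bulk cosmological constant is renormalized to zero.

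We write $p$ for the pressure along $R^3$ and $p_b$ for the mean pressure along the torus.

**Particles.** The terms with $s\ne0$ describe the ideal gas of Kaluza–Klein modes, with free energy $\eta T\sum\ln(1-\eta e^{-\beta\omega})$. The overall factor $\eta$ is missing in Ref. [5], which makes the thermal energy of fermions negative there. A particle with momenta $\mathbf k$ and $\mathbf k_b$ contributes to $\rho$, $3p$ and $np_b$ in the ratio $\omega^2:\mathbf k^2:\mathbf k_b^2$. For arbitrary occupation numbers we therefore have

$$p\ge0,\qquad p_b\ge0,\qquad 3p+np_b\le\rho .\tag{2}$$

Dust and radiation on a tensionless brane, averaged over the torus, obey Eq. (2) with $p_b=0$.

**Vacuum.** The terms with $s=0$ give the vacuum energy density $\rho_v$, with $p=-\rho_v$. Under $\Gamma\to\lambda\Gamma$ we have $np_b=-n\rho_v-\lambda\partial_\lambda\rho_v$. Dimensional analysis gives $\lambda\partial_\lambda\rho_v=m\partial_m\rho_v-D\rho_v$. Hence

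$$4p+np_b=-m\,\partial_m\rho_v .\tag{3}$$

This vanishes for massless fields. It is positive for periodic massive fermions, because $x^\nu K_\nu(x)$ is decreasing. Together with Eq. (2), this shows that

$$4p+np_b\ge0\tag{4}$$

for the total source, whenever every massive bulk field is a periodic fermion. Periodic massive bosons can violate Eq. (4).

For $n=1$ and circumference $d$, the vacuum energy per unit three-volume of one degree of freedom is

$$U(d)=d\,\rho_v=-\frac{\eta}{4\pi^2d^4}\sum_{l\ge1}\frac{\cos l\vartheta}{l^5}\,g(lmd),\qquad g(x)=e^{-x}(3+3x+x^2).\tag{5}$$

## 3. Cosmic acceleration caused by the Casimir effect

Following Refs. [3,5], we evaluate the stress tensor of Sect. 2 on the instantaneous torus. This one-loop adiabatic approximation defines the model. The theorems below are exact statements about the resulting equations.

### 3.1 Friedmann–Lemaître equations

The metric is

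$$ds^2=-dt^2+a^2d\mathbf x^2+h_{IJ}(t)dy^Idy^J ,$$

and $a=1/(1+z)$ is the scale factor seen on the brane. Define

$$H=\dot a/a,\qquad K=\tfrac12h^{-1}\dot h,\qquad Y={\rm tr}\,K,\qquad\theta=3H+Y .$$

Since $G=G_0\mathcal V_0/\mathcal V$, we have $Y=-\dot G/G$. Also ${\rm tr}\,K^2\ge Y^2/n$.

With $\mathcal T=\rho-3p-np_b$, the Einstein equations give

$$\theta^2-3H^2-{\rm tr}\,K^2=2\mathcal V_0\rho,\tag{6}$$

$$\dot H+\theta H=\mathcal V_0\Big(p+\frac{\mathcal T}{n+2}\Big),\qquad \dot Y+\theta Y=n\mathcal V_0\Big(p_b+\frac{\mathcal T}{n+2}\Big).\tag{7}$$

Two useful combinations are

$$-2\dot H-\dot Y+HY-{\rm tr}\,K^2=\mathcal V_0(\rho+p),\tag{8}$$

$$6\dot H+12H^2+2\dot Y+6HY+Y^2+{\rm tr}\,K^2=\frac{2\mathcal V_0\mathcal T}{n+2}.\tag{9}$$

The deceleration parameter is $q=-1-\dot H/H^2$.

### 3.2 Expansion history with the graviton alone

We first take the second scenario of Ref. [5]. The torus is cubic with side $d=d_0b$, and $H_b=\dot b/b$. The only source is the graviton, in equilibrium at $T\ge0$ with conserved entropy.

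**Theorem 1.** *Suppose that $\theta>0$ and $H\ge H_b$ at some time. Then the solution ends at a finite time $t_s$, and as $t\to t_s$,*

$$(t_s-t)H\to\frac{n}{2(n+4)},\qquad (t_s-t)H_b\to-\frac2{n+4},\qquad q\to-\frac{3n+8}{n}.$$

*Proof.* We absorb $\mathcal V_0$ into the source. For $m=0$, Eq. (1) is a negative multiple of $\sum r^{-D}$, so

$$\Pi\equiv p-p_b=\frac dn\,\partial_df>0 .$$

The quantities $d^D\rho$ and $d^D\Pi$ are continuous functions of $Td\ge0$, and the first is increasing. At $T=0$ we have $\rho<0$ and $\Pi/\rho=-(n+4)/n$.

The entropy density times $d^{D-1}$ is an increasing function of $Td$ that vanishes at $T=0$. By entropy conservation it is proportional to $(b/a)^3$. Thus $Td$ decreases with $X=\ln(a/b)$, and it tends to zero as $X\to\infty$.

Put $w=\dot X$, $v=a^3b^n$ and $\alpha=(n+4)/(2n+6)$. Since $\mathcal T=0$, Eqs. (6) and (7) become

$$\dot w+\theta w=\Pi,\qquad\dot\theta+\theta^2=\rho,\qquad 2(n+3)\rho=(n+2)\theta^2-3nw^2 .\tag{10}$$

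Hence $w>0$ after the initial time $t=0$, and $\dot\theta<-\alpha\theta^2$.

We claim that $X\to\infty$. If $X$ were bounded, $\Pi$ would lie between two positive multiples of $v^{-2\alpha}$. There are two cases.

- *$\theta$ stays positive.* Then $\theta$ is bounded and $(vw)^{\cdot}=v\Pi$, so the solution exists for all $t$. From $\theta\le1/(\alpha t)$ we get $v\lesssim t^{1/\alpha}$ at large $t$, and so $\Pi\gtrsim t^{-2}$. We also get $v(t')\ge2^{-1/\alpha}v(t)$ for $t/2\le t'\le t$. Integrating $(vw)^\cdot=v\Pi$ over this range gives $w\gtrsim1/t$, so $X$ is unbounded.
- *$\theta$ reaches zero.* At that time $\rho<0$, and this persists because $Td$ decreases. Then $|\theta|\lesssim w$ by Eq. (10), so $\ln v$ is bounded and the solution again exists for all $t$. But $\dot\theta<-\alpha\theta^2$ makes a negative $\theta$ diverge in finite time.

Both cases are contradictory, which proves the claim.

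It follows that eventually $\rho<0$, and that $\Pi/\rho\to-(n+4)/n$. The ratio $r=\theta/w$ then obeys $|r|<r_0=\sqrt{3n/(n+2)}$, and Eq. (10) gives

$$\frac{d}{dX}\,{\rm artanh}\frac r{r_0}=-\frac{(n+2)r_0}{2(n+3)}\Big(1-r\,\frac\Pi\rho\Big).$$

The last bracket equals $1+(n+4)r/n+o(1)$. Therefore $r\to-n/(n+4)$ and $dr/dX\to0$. Substitution in Eq. (10) gives $\dot w/w^2=\Pi/w^2-r\to2$. So $t_s$ is finite and $2(t_s-t)w\to1$. The three limits follow from $H=w(r+n)/(n+3)$ and $H_b=H-w$. ∎

Acceleration therefore needs no special choice of $d_0$ or $T$. In the four-dimensional Einstein frame, the final stage is the known contracting attractor of a steep negative exponential potential [13]. The approximation fails before $t_s$, when $d$ approaches the fundamental Planck length.

### 3.3 Expansion history without massive bosons

Now let the torus have any shape and motion. Allow any massless fields, any periodic massive fermions, any occupation numbers, and any dust and radiation on the brane.

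Multiply Eq. (9) by $(n+2)/2$ and subtract Eq. (8). The right side becomes $-\mathcal V_0(4p+np_b)$, so Eq. (4) gives

$$(3n+8)\dot H+6(n+2)H^2+(n+3)\dot Y+(3n+5)HY+\frac{n^2+3n+4}{2n}Y^2\le0 .\tag{11}$$

At constant volume this implies $q\ge(3n+4)/(3n+8)>1/2$. The static scenario of Ref. [5] thus gives neither acceleration nor a dust-like era, once the fermionic sign is corrected.

For a varying volume we use a Riccati comparison, as Refs. [9,10] do for the null energy condition. Define

$$k=\frac{n^2+3n+4}{2n(n+3)},\qquad u=\frac{kY}{H},\qquad Q(u)=u^2+\frac{3n+1}{2(n+3)}\,u+\frac{3(n^2+3n+4)}{4(n+3)^2}.$$

The discriminant of $Q$ is $-(3n^2+30n+47)/[4(n+3)^2]$, so $Q>0$.

**Theorem 2.** *Assume Eq. (4). Let $H>0$ and $q\le1/2$ for $t_1\le t\le t_0$. Suppose that either $q\equiv1/2$, or $\dot G/G\le(3n+8)H/(n+3)$ at $t_0$. Then*

$$\ln\frac{a(t_0)}{a(t_1)}<\int_{u(t_0)}^\infty\frac{du}{Q(u)}<\frac{4\pi(n+3)}{\sqrt{3n^2+30n+47}} .\tag{12}$$

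*If $\dot G/G\le0.004H$ at $t_0$, then $a(t_0)/a(t_1)<8$ for every $n$.*

*Proof.* With $u_1=k(3n+8)/(n+3)$, Eq. (11) reads

$$-\frac{du}{d\ln a}\ge Q(u)+\Big(\frac12-q\Big)(u+u_1).\tag{13}$$

If $q\equiv1/2$, the last term vanishes. Otherwise $u(t_0)\ge-u_1$. Equation (13) makes $u$ increase toward the past whenever $u\ge-u_1$, so the last term stays non-negative. In both cases $d\ln a\le-du/Q$. Integration gives Eq. (12), whose last member is $\int_{-\infty}^\infty du/Q$.

For the final statement, $k\le1$ gives $u(t_0)\ge-0.004$. On $[-0.004,0]$ we have $Q>0.36$. For $u\ge0$, the coefficients of $Q$ increase with $n$, so $Q\ge u^2+u/2+3/8$. The integral is thus at most

$$0.012+\frac4{\sqrt5}\arctan\sqrt5<2.07<\ln8 .\qquad∎$$

The last member of Eq. (12) is $5.62$ for $n=1$ and is below $7.26$ for all $n$.

No better bound follows from Eq. (4). Indeed, solving Eq. (13) as an equality with $q\equiv1/2$ and an isotropic torus gives metrics with $4p+np_b=0$ that approach the bound.

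Lunar laser ranging gives $\dot G/G=(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$ [14], which is below $0.004H_0$ at two standard deviations. The $\Lambda$CDM model has $q\le1/2$ up to $z\simeq11$. No model of this class can therefore follow it to $z=7$, even if $G$ varied arbitrarily in the past.

### 3.4 Expansion history with massive bosons

We now take $n=1$ and $d=d_0b$, so that $G=G_0/b$. The reference history is

$$3H_\Lambda^2=\rho_{\rm tot}=\rho_m+\rho_r+\rho_\Lambda,\qquad\rho_m=\rho_{m0}a^{-3},\quad\rho_r=\rho_{r0}a^{-4},\quad0<\rho_\Lambda\le3\rho_{m0}.$$

These are four-dimensional densities. The model contains the dust $\rho_m$ on the brane and has no cosmological constant. We call a solution *$\delta$-close* at a given $a$ if

$$|H/H_\Lambda-1|\le\delta,\qquad|\ln(G/G_0)|\le\delta,\qquad|\dot G/G|\le\delta H .$$

Let $a_*=1/(1+z_*)$ and $\rho_*=\rho_m(z_*)$.

**Theorem 3.** *Let $z_*\ge20$ and $0<\delta\le1/20$.*

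*(a) Let the bulk contain the graviton, two massless Dirac fermions, four real scalars of mass $m$ and one Dirac fermion of mass $\lambda m$, all periodic. Let $\rho_r$ be shared between the brane and a thermal bulk gas, whose share at $z_*$ is at most $\rho_*$. There is an absolute constant $C$ with the following property. Whenever*

$$\frac1{d_0^4}\ge C\,\frac{\rho_{\rm tot}(z_*)}{\delta},\tag{14}$$

*one can choose $m$ and $\lambda$ so that an open set of solutions is $\delta$-close for all $a\ge a_*$. These solutions have $d\to d_0$ and $3H^2\to\rho_\Lambda$.*

*(b) Suppose that $\rho_r\le\rho_m$ at $z_*$. Consider any bulk with $N$ degrees of freedom, with any masses, boundary phases and occupation numbers. If some solution is $\delta$-close for $a_*\le a\le1$, then*

$$\frac N{d_0^4}\ge\frac{\rho_*}{170\,\delta}.\tag{15}$$

In the range of part (b), $\rho_{\rm tot}(z_*)\le3\rho_*$. The two conditions then agree up to a constant factor, in their dependence on both $z_*$ and $\delta$.

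The spectrum in (a) has $N=21$. It is a five-dimensional version of the six-dimensional toy model of Ref. [3]. Part (a) is proved in Appendices A and B.

*Proof of (b).* The second of Eqs. (7) is

$$\ddot b+3H\dot b=\tfrac13(S_v+S_p),\tag{16}$$

where $S=d(\rho-3p+2p_b)$ has been split into its vacuum and particle parts. The vacuum part is $S_v=4U-2d\,\partial_dU$, with $U$ summed over all fields. By Eq. (2),

$$\rho_m\le S_p\le3d(\rho+p).$$

We show that $S_v$ must change by an amount of order $\rho_*$ while $d$ hardly changes.

*Early times.* For $a_*\le a\le2a_*$ we have $\rho_m\ge\rho_*/8$ and $H\le0.86\sqrt{\rho_m}$. This interval lasts at least

$$\frac{2(2^{3/2}-1)}{3\times0.86\sqrt{\rho_*}}>\frac{1.41}{\sqrt{\rho_*}} .$$

Suppose that $S_v\ge-\rho_*/16$ throughout. Then Eq. (16) gives $(a^3\dot b)^\cdot\ge a_*^3\rho_*/6$, so $a^3\dot b$ grows by more than $0.23\,a_*^3\sqrt{\rho_*}$. But $|\dot b|\le\delta e^\delta H$ limits the growth to

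$$0.86\,\delta e^\delta(1+2^{3/2})\,a_*^3\sqrt{\rho_*}<0.18\,a_*^3\sqrt{\rho_*}.$$

Hence $S_v<-\rho_*/16$ at some time.

*Late times.* The vacuum does not contribute to $\rho+p$, and Eq. (8) gives $d(\rho+p)=-2\dot Hb-\ddot b+H\dot b$. Equation (16) and the upper bound on $S_p$ then yield

$$S_v\ge6\,(\dot b+Hb)^\cdot .$$

For $1/2\le a\le1$ we have $\rho_{\rm tot}\le19\rho_{m0}$, so $H\le H_1$ with $H_1^2=6.99\rho_{m0}$. On this interval $0<\dot b+Hb\le1.104H_1$, and the interval lasts at least $\ln2/H_1$. At some time, therefore,

$$S_v\ge-\frac{6\times1.104\,H_1^2}{\ln2}\ge-67\rho_{m0}.$$

*Comparison.* Since $\rho_*\ge21^3\rho_{m0}$, the two values of $S_v$ differ by at least $0.055\rho_*$.

A term $d^{-4}g(x)$ of Eq. (5), with $x=lmd$, contributes $d^{-4}e^{-x}(36+36x+14x^2+2x^3)$ to $S_v$. Applying $-d\,\partial_d$ gives

$$d^{-4}e^{-x}(144+144x+64x^2+16x^3+2x^4).$$

This is at most $144\,d^{-4}$, by comparison with the series of $144e^x$. Thus

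$$|d\,\partial_dS_v|\le\frac{36\zeta(5)}{\pi^2}\frac N{d^4}\le4.62\,\frac N{d_0^4}.$$

The variable $\ln d$ ranges over at most $2\delta$. So $9.24\,\delta N/d_0^4\ge0.055\rho_*$, which implies Eq. (15). ∎

The early-time step also applies to any $n$ and any shape. The ratio $\varphi=\mathcal V/\mathcal V_0$ obeys $\ddot\varphi+3H\dot\varphi=nS/(n+2)$, and $n/(n+2)\ge1/3$. Let $\ell$ be the shortest cycle. At most $(2j+1)^n$ lattice vectors have $|\mathbf x|\le j\ell$, so Eqs. (1) and (3) bound $|S_v|$ by a constant times $N\mathcal V/\ell^D$. Hence $N\mathcal V/\ell^D\ge c_n\rho_*$ at some time, with $c_n>0$ depending only on $n$.

As an example of Eq. (15), take $\rho_{m0}=1.16\times10^{-11}\,{\rm eV}^4$ [15] and require $5\%$ closeness since $z_*=1100$. Then

$$d_0<N^{1/4}\ \mu{\rm m}.$$

For comparison, Ref. [5] uses $d_0=60\,\mu$m, and Ref. [8] uses a reference radius of $16.4\,\mu$m. The Casimir scale $3\zeta(5)N/(4\pi^2d_0^4)$ must exceed the observed $\rho_\Lambda$ by a factor of more than $10^6$.

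## 4. Conclusions

We have determined when the finite temperature Casimir effect can account for the expansion history. The graviton alone drives acceleration without tuning, but it ends in a big rip. Massless fields and periodic massive fermions cannot sustain a $\Lambda$CDM history.

With massive scalars, the Casimir energy on a circle reproduces that history from any redshift with nearly constant $G$. The circle shifts slightly, so that the Casimir stress cancels the push of the dust. This is the kind of stress tracking the matter content that Ref. [10] identified as necessary at fixed $G$, although we do not impose the swampland conditions considered there.

The required scale is $d_0^{-4}\sim\rho_m(z_*)/\delta$ for $z_*$ in the matter era, and no choice of masses lowers it. The Casimir scale therefore cannot be the dark energy scale itself. The small $\rho_\Lambda$ must come from a cancellation, so the fine-tuning problem remains.

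Our results concern homogeneous solutions at one loop. The dark matter in Theorem 3 is ordinary dust, and we have not evaluated $C$. Fifth-force experiments require a heavy radion and hence a much smaller $d_0$, which Eq. (14) permits. Perturbations and vacuum decay have not been studied.

## Appendix A. The minimum of the potential

For the spectrum of Theorem 3(a), Eq. (5) gives

$$U=\frac{3\zeta(5)}{4\pi^2d^4}F(md,\lambda),\qquad F(x,\lambda)=3-4P(x)+4P(\lambda x),\qquad P(x)=\sum_{l\ge1}\frac{g(lx)}{3\zeta(5)\,l^5}.$$

The function $P$ decreases from $1$ to $0$. Put $h=-xP'$ and $L(x)=-\ln(1-e^{-x})$. From $g'=-x(1+x)e^{-x}$ we find

$$h(x)=\frac{x^2}{3\zeta(5)}\int_x^\infty sL(s)\,ds,\qquad \kappa(x)\equiv\frac{xh'}h=2-\Big[\int_1^\infty t\,\frac{L(tx)}{L(x)}\,dt\Big]^{-1}.$$

The quantity $-xL'/L$ is the ratio of the increasing function $x/(1-e^{-x})$ to the decreasing function $e^xL=\sum_le^{-(l-1)x}/l$. It is therefore strictly increasing. So $L(tx)/L(x)$ decreases in $x$ for $t>1$, and $\kappa$ is strictly decreasing.

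We have $xF_x=4[h(x)-h(\lambda x)]$. For $\lambda>1$, every critical point in $x$ thus satisfies

$$(x\partial_x)^2F=4h(x)[\kappa(x)-\kappa(\lambda x)]>0 .$$

The function $\inf_xF$ is continuous in $\lambda$ and equals $3$ at $\lambda=1$. It tends to $-1$ as $\lambda\to\infty$, as the choice $x=\lambda^{-1/2}$ shows. Also $F\to3$ as $x\to0$ or $x\to\infty$. Hence there is a point $(x_c,\lambda_c)$ with $F=F_x=0$ and $F_{xx}>0$. At this point $F_\lambda=4xP'(\lambda x)<0$.

The map $(x,\lambda)\mapsto(F,xF_x)$ is therefore locally invertible there. When $\xi=4\pi^2d_0^4\rho_\Lambda/(3\zeta(5))$ is small, we can solve $F=\xi$ and $xF_x=6\xi$, and we set $m=x/d_0$. The potential $V(\chi)=e^{-2\chi}U(d_0e^\chi)$ then satisfies

$$V(0)=\rho_\Lambda,\qquad V_\chi(0)=0,\qquad\omega^2\equiv\tfrac23V_{\chi\chi}(0)\asymp d_0^{-4},\qquad|V_{\chi\chi\chi}|\lesssim\omega^2\quad(|\chi|\le1).\tag{A1}$$

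Here and below, $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants.

## Appendix B. Proof of Theorem 3(a)

**Variables.** Put $\chi=\ln b$, $A=ae^{\chi/2}$ and $d\tau=e^{\chi/2}dt$. A prime denotes $d/d\tau$, and $\mathcal H=A'/A$. Then

$$H=e^{\chi/2}(\mathcal H-\chi'/2),\qquad Y=e^{\chi/2}\chi' .\tag{B1}$$

Let $M=\rho_{m0}A^{-3}$ and $W=M+\rho_{r0}A^{-4}$. We start at $A=a_*/2$, where $W=W_*\le16\rho_{\rm tot}(z_*)$. Define

$$\epsilon=d_0^4W_*\le16\delta/C,\qquad\sigma=(W/W_*)^{1/2}.$$

We take $\epsilon$ smaller than a suitable absolute constant. Since $\rho_\Lambda\le W_*$, Eq. (A1) applies and $\omega^2\asymp W_*/\epsilon$. Since $\sigma$ falls at least as fast as $A^{-3/2}$, we have $\int\sigma\mathcal H\,d\tau\le2/3$.

**The thermal gas.** Its massless zero modes are four-dimensional radiation and do not contribute to $S$. All other modes have masses $\gtrsim1/d_0$. For $Td_0\lesssim1$, their energy density, pressures and $T$ times their entropy density are exponentially small, and in particular $O(d_0^4T^8)$.

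Entropy conservation then shows that the gas density is a multiple of $a^{-4}$, up to $O(d_0^4T^8)$. This multiple defines its share of $\rho_r$. By assumption $T^4\lesssim M$, so the errors are $O(d_0^4M^2)$.

For $|\chi|\le1$, Eqs. (6), (8) and (16) become

$$3\mathcal H^2=\tfrac34\chi'^2+V+W+M(e^{-\chi/2}-1)+O(d_0^4M^2),\tag{B2}$$

$$\mathcal H'=-\tfrac34\chi'^2+O(W),\tag{B3}$$

$$\chi''+3\mathcal H\chi'+\tfrac23V_\chi=\tfrac13Me^{-\chi/2}+O(d_0^4M^2).\tag{B4}$$

**Motion about the shifted minimum.** Define

$$\chi_s=\frac M{3\omega^2},\qquad y=\chi-\chi_s,\qquad\Phi(y)=\tfrac23[V(y)-V(0)].$$

We have $\chi_s'=-3\mathcal H\chi_s$ and $\chi_s''+3\mathcal H\chi_s'=-3\mathcal H'\chi_s$. So Eq. (B4) reads $y''+3\mathcal Hy'+\Phi_y=J$, where

$$J=[\Phi_y(y)+\omega^2\chi_s-\Phi_y(y+\chi_s)]+\tfrac13M(e^{-\chi/2}-1)+3\mathcal H'\chi_s+O(d_0^4M^2).$$

Take initial data in the nonempty open set $y'^2+\omega^2y^2<\epsilon^2M$. We work on the maximal interval on which the weaker bound

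$$y'^2+\omega^2y^2\le\epsilon M\tag{B5}$$

holds. On this interval,

$$|y|\lesssim\epsilon\sigma,\qquad\chi_s\lesssim\epsilon M/W_*\le\epsilon\sigma^2,\qquad|V-\rho_\Lambda|\lesssim\epsilon M,\qquad\chi'^2\lesssim\epsilon M+\mathcal H^2\chi_s^2 .$$

Equation (B2) then gives

$$3\mathcal H^2=(W+\rho_\Lambda)(1+O(\epsilon)).\tag{B6}$$

Thus $W\lesssim\mathcal H^2\lesssim W_*$ and $\mathcal H/\omega\lesssim\sqrt\epsilon$. It follows that $\chi'^2\lesssim\epsilon M$, and Eq. (B3) gives $|\mathcal H'|\lesssim W$.

By Eq. (A1), the square bracket in $J$ is $O(\omega^2\chi_s(|y|+\chi_s))$. Each of the four terms of $J$ is therefore $O(\epsilon\sigma M)$.

**Energy estimate.** We use the standard corrected energy of a damped oscillator,

$$E=\tfrac12y'^2+\Phi(y)+\tfrac32\mathcal Hyy'\asymp y'^2+\omega^2y^2 .$$

Direct differentiation gives

$$E'+3\mathcal HE=3\mathcal H\big(\Phi-\tfrac12y\Phi_y\big)+\tfrac32\mathcal H'yy'+J\big(y'+\tfrac32\mathcal Hy\big).$$

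The three terms on the right are bounded, in order, by constants times

$$\mathcal H|y|E\lesssim\mathcal H\epsilon\sigma E,\qquad\frac{WE}\omega\lesssim\mathcal H\sqrt\epsilon\,\sigma E,\qquad\epsilon\sigma M\sqrt E\lesssim\mathcal H\epsilon\sigma\sqrt{ME}.$$

Since $M'=-3\mathcal HM$, the ratio $Z=E/M$ obeys

$$Z'\lesssim\sigma\mathcal H\,(Z+\epsilon^2).$$

Initially $Z\lesssim\epsilon^2$, and $\int\sigma\mathcal H\,d\tau\le2/3$. Gronwall's inequality gives $Z\lesssim\epsilon^2$ throughout, with a constant independent of the length of the interval.

For small $\epsilon$ this is strictly stronger than Eq. (B5). Hence Eq. (B5) never fails. The variables $\chi$, $\chi'$ and $\mathcal H$ stay bounded, so the solution exists for all later times.

**Closeness.** We have obtained

$$|\chi|\lesssim\epsilon\sigma,\qquad|\chi'|\le|y'|+3\mathcal H\chi_s\lesssim\epsilon\sigma\mathcal H .$$

With Eqs. (B1) and (B6), these give

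$$H=H_\Lambda(a)(1+O(\epsilon)),\qquad|\ln(G/G_0)|\lesssim\epsilon,\qquad|\dot G/G|\lesssim\epsilon H .$$

The solution starts at $a<a_*$. It is therefore $\delta$-close for all $a\ge a_*$ once $C$ is large enough. Finally, $\sigma\to0$ gives $d\to d_0$ and $3H^2\to\rho_\Lambda$. ∎
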